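\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\title{Lifting mod $2$ Galois representations without new ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

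\begin{abstract}
We prove that every mod $2$ Galois representation of a global field of characteristic not $2$ has a lift modulo $4$ with the same conductor at all odd places. There is no hypothesis on the dimension or on the image, and the lift can be made to preserve given flags at the places above $2$. Conjugate self-dual representations also have conjugate self-dual lifts with no new ramification at odd places. The proof identifies the lifts over a local field with the quadratic refinements of a cup product pairing, and gives a reciprocity law which decides exactly which families of local lifts are global. We also show that Witt vectors of length two cannot be replaced by the full ring of Witt vectors.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a finite field of characteristic $p$. C. Khare showed in \cite{Kha97} that two-dimensional Galois representations over $k$ lift to the ring $W_2(k)$ of Witt vectors of length two. He and J.-P. Serre asked whether this holds in every dimension. Over general fields the answer is negative for every $p$, by the work of A. Merkurjev and F. Scavia \cite{MS24,MS25}. Over local fields it is positive, by G. B\"ockle \cite{Boc03}. For global fields, the following result was obtained very recently.

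\begin{theorem}[{\cite[Theorem 1.2]{Sca26}}]\label{scavia}
If $K$ is a global field and $p=2$, every continuous representation $G_K\to\GL_n(k)$ lifts to $\GL_n(W_2(k))$.
\end{theorem}

This statement puts no condition on the lift. In arithmetic one wants to control its ramification, and here there is a difficulty already for $n=2$: the Kummer-theoretic construction of \cite{Kha97} may introduce new ramified primes. Khare and M. Larsen asked whether such primes can be unavoidable \cite[Remark 3.4]{KL20}, and examples in which they are unavoidable were found in \cite{Lif26}. We settle the question for $p=2$ in all dimensions. New primes are never needed, and even the conductor can be kept.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $K$ be a global field of characteristic not $2$, let $p=2$, and let $\bar\rho:G_K\to\GL_n(k)$ be continuous. For each place $v\mid 2$, fix a flag in $k^n$ stable under the decomposition group. Then $\bar\rho$ has a lift $\rho:G_K\to\GL_n(W_2(k))$ with the following properties.
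\begin{enumerate}
\item At every finite place $v\nmid 2$, the Artin conductors of $\rho$ and $\bar\rho$ are equal. In particular, $\rho$ is unramified at $v$ if $\bar\rho$ is.
\item At every place $v\mid 2$, the given flag lifts to a stable flag of direct summands.
\end{enumerate}
\end{theorem}

The meaning of (1) is made precise in Definition \ref{def-cond}. For example, an everywhere unramified mod $2$ representation of a function field of odd characteristic has an everywhere unramified lift modulo $4$.

Our method also applies to the group
\[
\mathcal G(R):=\GL_n(R)\rtimes\{1,\iota\},\qquad \iota g\iota^{-1}=(g^{T})^{-1},
\]
whose Galois representations encode conjugate self-dual representations of quadratic extensions.

\begin{theorem}[Corollary \ref{unitary}]
Let $K$ and $k$ be as in Theorem \ref{intro-main}. Every continuous $\bar\rho:G_K\to\mathcal G(k)$ has a lift to $\mathcal G(W_2(k))$ which is unramified at each finite place $v\nmid2$ where $\bar\rho$ is unramified.
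\end{theorem}

Both theorems come from a description of all lifts. Let $\g$ be the adjoint representation. To a lift $\lambda$ over a local field $F$ we attach a quadratic form $\q_\lambda:H^1(F,\g)\to\F_2$, and we show that this form classifies $\lambda$ (Theorem \ref{local}). These forms satisfy a reciprocity law.

\begin{theorem}[Theorem \ref{reciprocity}]
Let $K$ and $k$ be as above, let $S$ be a non-empty finite set of places containing those above $2$ and $\infty$, and let $\bar\rho:G_{K,S}\to\mathcal G(k)$ be continuous. A family of local lifts $(\lambda_v)_{v\in S}$ comes, up to equivalence, from a lift on $G_{K,S}$ if and only if
\[
\sum_{v\in S}\q_{\lambda_v}(\phi_v)=0\qquad\text{for all }\phi\in H^1(G_{K,S},\g).
\]
\end{theorem}

The role of the prime $2$ is the following. The second Witt coordinate is a Frobenius--Witt derivation in the sense of T. Saito \cite{Sai22}. Its failure to be additive is a polynomial of degree $p$, which is bilinear when $p=2$. We use this to make $\mathcal G(W_2(k))$ act on a Heisenberg extension of $\g$.

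The closest earlier work is \cite{Sca26}, which also studies the lifting problem in characteristic $2$ for arbitrary groups. Our proofs do not depend on it and they recover Theorem \ref{scavia} when $\operatorname{char}K\ne2$. We claim no novelty for that theorem, nor for the vanishing in cohomology expressed by Lemma \ref{cochains}(1) for $\GL_n$. Several other ingredients have precedents. The non-split extensions given by automorphisms of extraspecial $2$-groups were studied by R. Griess \cite{Gri73}. The connecting map of a Heisenberg extension is quadratic by Yu. Zarhin \cite{Zar74}, and B. Poonen and E. Rains \cite{PR12} used the resulting local forms to study Selmer groups. J. Demeio \cite{Dem24} proved the vanishing, over local and global fields, of an analogous obstruction for Brauer classes of tori. Lifts of complete flags over local fields were constructed in \cite{CDF24}, and our local condition at odd places is modelled on \cite[Section 2.4.4]{CHT08}.

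\vspace{2mm}
\textbf{Structure of this paper}.
\begin{itemize}
\item In Section 2, we construct the Heisenberg group and the action on it.
\item In Section 3, we derive two identities of cochains and attach a quadratic map to each lift.
\item In Section 4, we classify lifts over local fields and study two local conditions.
\item In Section 5, we prove the reciprocity law and the lifting theorems.
\item In Section 6, we show that Theorem \ref{intro-main} fails for $W(k)$, and state what remains open.
\end{itemize}

\vspace{2mm}
\textbf{Notations}. From now on $k$ is a finite field of characteristic $2$, and $W_2:=W_2(k)$. We put $V:=k^n$ and $\g:=M_n(k)$. For a $k$-linear endomorphism $A$, we write $\tr A\in k$ for its trace and $\Tr A:=\Tr_{k/\F_2}(\tr A)$. For a matrix $A$ over $k$, we write $A^{(2)}$ for the entrywise square and $[A]$ for the entrywise Teichm\"uller lift. Note that $\Tr A^{(2)}=\Tr A$, and that $2A$ is a well-defined matrix over $W_2$. The group $\mathcal G(k)$ acts on $\g$ by $g\cdot X=gXg^{-1}$ and $\iota\cdot X=X^T$, preserving the perfect pairing
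\[
(X,Y):=\Tr(XY)\in\F_2 .
\]
Cup products of $\g$-valued cochains are taken with respect to this pairing unless another one is indicated. The \emph{polarization} of a function $f$ is $(X,Y)\mapsto f(X+Y)+f(X)+f(Y)$. All homomorphisms and cochains of profinite groups are continuous.

\section{Witt vectors and a Heisenberg group}

In this section, we express the cocycle of the extension $\GL_n(W_2)\to\GL_n(k)$ through quadratic forms on $\g$.

The second Witt coordinate $w:W_2\to k$ satisfies
\begin{equation}\label{fw}
w(x+y)=w(x)+w(y)+\bar x\bar y,\qquad w([a])=0,\qquad w(2x)=\bar x^2 .
\end{equation}

\begin{definition}
For $\tilde g\in\GL_n(W_2)$ with reduction $g$, and for $g,h\in\GL_n(k)$, we define $u(\tilde g)\in\g$ and $o(g,h)\in\g$ by
\[
\tilde g=(1+2u(\tilde g))[g],\qquad [g][h]=(1+2o(g,h))[gh].
\]
\end{definition}

Multiplying out gives
\begin{equation}\label{u}
u(\tilde g\tilde h)=u(\tilde g)+g\cdot u(\tilde h)+o(g,h).
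\end{equation}
Applying $w$ to the entries of $[g][h]=[gh]+2\,o(g,h)gh$ and using \eqref{fw}, we find
\begin{equation}\label{omega}
\bigl((o(g,h)gh)^{(2)}\bigr)_{il}=\sum_{a<b}g_{ia}g_{ib}h_{al}h_{bl}.
\end{equation}

The right hand side is a matrix coefficient of an operator on $V\otimes_kV$. Let $s$ be the interchange of the two factors and put $N:=1+s$. Let $E$ (resp. $D$) be the coordinate projection onto the span of the $e_a\otimes e_b$ with $a<b$ (resp. $a=b$). Then $sEs=1+E+D$, $sD=Ds=D$ and $EsE=0$. Hence
\begin{equation}\label{rel}
ND=DN=0,\qquad ENE=E,\qquad NEN=N,\qquad EN+NE=s+D .
\end{equation}
For $g\in\GL_n(k)$, put $E_g:=g^{\otimes2}E(g^{\otimes2})^{-1}$ and define $D_g$ in the same way. As $g^{\otimes 2}$ commutes with $s$, the same relations hold for $E_g$ and $D_g$.

\begin{definition}
For $X,Y\in\g$ and $g\in\GL_n(k)$, we put
\begin{align*}
B(X,Y)&:=\Tr\bigl(NE(X\otimes Y)\bigr)=\Tr_{k/\F_2}\sum_{a<b}(X_{aa}Y_{bb}+X_{ab}Y_{ba}),\\
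B_g(X,Y)&:=B(g^{-1}\cdot X,g^{-1}\cdot Y)=\Tr\bigl(NE_g(X\otimes Y)\bigr),\\
q_g(X)&:=\Tr\bigl((ENE_g+E)(X\otimes X)\bigr).
\end{align*}
\end{definition}

\begin{remark}\label{rem-B}
We have $q_1=0$. The function $B(X,X)$ is the trace to $\F_2$ of the second coefficient of the characteristic polynomial of $X$, so it is invariant under $\mathcal G(k)$. Its polarization is
\[
\beta(X,Y):=B(X,Y)+B(Y,X)=(X,Y)+\Tr_{k/\F_2}(\tr X\tr Y).
\]
\end{remark}

\begin{prop}\label{key}
Let $g,h\in\GL_n(k)$.
\begin{enumerate}
\item The polarization of $q_g$ is $B+B_g$.
\item For $X\in\g$, we have $q_g(X)+q_h(g^{-1}\cdot X)+q_{gh}(X)=(o(g,h),X)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1). Put $R:=ENE_g+E$. Since $Y\otimes X=s(X\otimes Y)s$, the polarization of $q_g$ is $\Tr((R+sRs)(X\otimes Y))$. By \eqref{rel},
\[
sRs=(1+E)N(1+E_g)+1+E+D,
\]
and therefore $R+sRs=N+EN+NE_g+1+D=NE+NE_g$.

(2). The left hand side equals $\Tr(C(X\otimes X))$, where
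\begin{align*}
C&=(ENE_g+E)+(E_gNE_{gh}+E_g)+(ENE_{gh}+E)\\
&=(E+E_g)N(E_g+E_{gh}).
\end{align*}
Here we used $E_gNE_g=E_g$. From $NEN=NE_gN=NE_{gh}N=N$ we get $NC=CN=0$, that is, $sC=C=Cs$. Put $Y:=(gh)^{-1}X$ (a product of matrices) and
\[
C':=C\,(gh)^{\otimes2}=(Eg^{\otimes2}+g^{\otimes2}E)\,N\,(Eh^{\otimes2}+h^{\otimes2}E).
\]
Then $sC's=C'$ and
\[
\tr(C(X\otimes X))=\tr(C'(Y\otimes Y))=\sum_{i,j,l,m}C'_{ij,lm}Y_{li}Y_{mj}.
\]
The summand is invariant under $(i,j,l,m)\mapsto(j,i,m,l)$, so only the terms with $i=j$ and $l=m$ survive. The row $ii$ and the column $ll$ of $E$ are zero. Thus
\[
C'_{ii,ll}=(g^{\otimes2}ENEh^{\otimes2})_{ii,ll}=(g^{\otimes2}Eh^{\otimes2})_{ii,ll}=\sum_{a<b}g_{ia}g_{ib}h_{al}h_{bl}.
\]
By \eqref{omega}, we conclude that $\Tr(C(X\otimes X))=\Tr\bigl((o(g,h)ghY)^{(2)}\bigr)=\Tr(o(g,h)X)$.
\end{proof}

\begin{definition}
The \emph{Heisenberg group} $\mathcal H$ is the set $\g\times\F_2$ with the product
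\[
(X;a)(Y;b):=(X+Y;a+b+B(X,Y)).
\]
It is a central extension of $\g$ by $\F_2$. For $\tilde g\in\GL_n(W_2)$ with reduction $g$, we put
\[
\hat q_{\tilde g}(X):=q_g(X)+(u(\tilde g),X),\qquad r(X):=\Tr\bigl(sE(X\otimes X)\bigr)=\Tr_{k/\F_2}\sum_{a<b}X_{ab}X_{ba}.
\]
\end{definition}

\begin{theorem}\label{action}
The formulas
\[
\tilde g(X;a):=\bigl(g\cdot X;\,a+\hat q_{\tilde g}(g\cdot X)\bigr),\qquad \iota(X;a):=\bigl(X^T;\,a+r(X)\bigr)
\]
define an action of $\mathcal G(W_2)$ on $\mathcal H$ by group automorphisms. An element $1+2Y$ acts by $(X;a)\mapsto(X;a+(Y,X))$.
\end{theorem}
\begin{proof}
Each $\tilde g$ acts by an automorphism by Proposition \ref{key}(1). By Proposition \ref{key}(2) and \eqref{u},
\begin{equation}\label{hatq}
\hat q_{\tilde g\tilde h}(Z)=\hat q_{\tilde g}(Z)+\hat q_{\tilde h}(g^{-1}\cdot Z),
\end{equation}
so we get an action of $\GL_n(W_2)$. The last assertion follows from $q_1=0$.

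The polarization of $r$ is $B(X,Y)+B(X^T,Y^T)$, and $r(X^T)=r(X)$. Hence $\iota$ acts by an automorphism whose square is the identity. Write $g^*:=(g^T)^{-1}$. The remaining relation $\iota\tilde g=\tilde g^*\iota$ amounts to
\begin{equation}\label{transp}
\hat q_{\tilde g^*}(Z^T)=\hat q_{\tilde g}(Z)+r(Z)+r(g^{-1}\cdot Z)\qquad(Z\in\g).
\end{equation}
The matrices $E$ and $N$ are symmetric, and $(E_{g^*})^T=E_g$. It follows that
\[
q_{g^*}(Z^T)=\Tr\bigl((E_gNE+E)(Z\otimes Z)\bigr)=q_{g^{-1}}(g^{-1}\cdot Z)+\Tr\bigl((E+E_g)(Z\otimes Z)\bigr).
\]
The last term is $r(Z)+r(g^{-1}\cdot Z)$, because $\Tr(E(Z\otimes Z))+r(Z)=B(Z,Z)$ is invariant. Transposing $\tilde g^{-1}=(1+2u(\tilde g^{-1}))[g^{-1}]$ gives $u(\tilde g^*)=(g\cdot u(\tilde g^{-1}))^T$, and so $(u(\tilde g^*),Z^T)=(u(\tilde g^{-1}),g^{-1}\cdot Z)$. Finally, $\hat q_{\tilde g^{-1}}(g^{-1}\cdot Z)=\hat q_{\tilde g}(Z)$ by \eqref{hatq}. This proves \eqref{transp}.
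\end{proof}

\begin{remark}\label{extend}
We extend the notation to $\mathcal G$. Put $[g\iota]:=[g]\iota$, and define $u$, $o$ and $B_g$ by the same formulas as before (the first formula, in the case of $B_g$). For any $g\in\mathcal G(k)$, define $q_g$ by $[g](X;a)=(g\cdot X;a+q_g(g\cdot X))$. Then Proposition \ref{key} holds for all $g,h\in\mathcal G(k)$. Indeed, (1) says that $[g]$ is an automorphism, and (2) says that $[g][h]$ and $(1+2o(g,h))[gh]$ act in the same way. The first formula of Theorem \ref{action} then holds for all $\tilde g\in\mathcal G(W_2)$.
\end{remark}

We will need two cases in which these forms vanish.

\begin{lemma}\label{parabolic}
Let $P\subseteq\GL_n$ be a group of block upper triangular matrices, $\mathfrak p\subseteq\g$ its Lie algebra, and $\mathfrak u=\mathfrak p^\perp$ the space of strictly block upper triangular matrices. For $X,Y\in\mathfrak u$ and $\tilde g\in P(W_2)$, we have $B(X,Y)=q_g(X)=\hat q_{\tilde g}(X)=0$.
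\end{lemma}
\begin{proof}
The explicit formula for $B$ gives $B(X,Y)=0$. The flag defining $P$ induces a filtration on $V\otimes V$. The operators $E$, $N$ and $g^{\otimes2}$ preserve this filtration, while $X\otimes X$ strictly lowers it. Hence $q_g(X)=0$. Lastly, $u(\tilde g)$ lies in $\mathfrak p$, so it is orthogonal to $X$.
\end{proof}

\begin{lemma}\label{jordan}
Let $\tilde g\in\GL_n(W_2)$ be block diagonal for a decomposition $V=U_1\oplus\dots\oplus U_m\oplus V'$ into consecutive coordinate subspaces. Assume that its first $m$ blocks are upper unitriangular. Then $\hat q_{\tilde g}(X)=0$ for every $X\in\End(U_1\oplus\dots\oplus U_m)\subseteq\g$ which commutes with $g$ and has upper triangular diagonal blocks.
\end{lemma}
\begin{proof}
By Proposition \ref{key}(1), $\hat q_{\tilde g}$ is additive on the centralizer of $g$. So we may assume that $X\in\Hom(U_i,U_j)$. The matrix $u(\tilde g)$ is block diagonal and its first $m$ blocks are strictly upper triangular. Thus $(u(\tilde g),X)=0$.

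The operator $R=ENE_g+E$ commutes with the coordinate projection onto each $U_l\otimes U_l$. This gives $q_g(X)=0$ if $i\ne j$. If $i=j$, we compute the trace of $R(X\otimes X)$ on $U_i\otimes U_i$, filtered by giving $e_a\otimes e_b$ the degree $a+b$. All the operators involved preserve this filtration. On the associated graded space $g^{\otimes2}$ is the identity, so $R$ induces $ENE+E=0$.
\end{proof}

\section{The quadratic map attached to a lift}

In this section, $G$ is a profinite group and $\bar\rho:G\to\mathcal G(k)$ is a homomorphism. We drop $\bar\rho$ from the notation and write $xX$, $q_x$, $o(x,y)$ and so on for $x,y\in G$.

The $2$-cocycle $o$ is a coboundary if and only if $\bar\rho$ lifts to $\mathcal G(W_2)$. Two lifts are called \emph{equivalent} if they are conjugate under $1+2\g$. If a lift exists, the set of equivalence classes is a torsor under $H^1(G,\g)$, where a cocycle $\psi$ sends $\rho$ to $\psi*\rho:=(1+2\psi)\rho$.

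\begin{lemma}\label{four}
Put $\Theta_g(X,Y):=B(X,Y)+q_g(Y)$. For $g,h\in\mathcal G(k)$ and $X,Y,Z\in\g$, we have
\[
\Theta_h(g^{-1}\cdot Y,g^{-1}\cdot Z)+\Theta_{gh}(X+Y,Z)+\Theta_g(X,Y+Z)+\Theta_g(X,Y)=(o(g,h),Z).
\]
\end{lemma}
\begin{proof}
The bilinear terms add up to $(B+B_g)(Y,Z)$. By Proposition \ref{key}(1), the quadratic terms add up to $(B+B_g)(Y,Z)+q_g(Z)+q_h(g^{-1}\cdot Z)+q_{gh}(Z)$. Now apply Proposition \ref{key}(2).
\end{proof}

For a $1$-cocycle $\phi:G\to\g$ and an element $m\in\g$, we define $\F_2$-valued cochains by
\[
c_\phi(x,y):=\Theta_x(\phi(x),x\phi(y)),\qquad t_m(x):=\Theta_x(xm+m,xm).
\]

\begin{lemma}\label{cochains}
The following equalities of cochains hold.
\begin{enumerate}
\item $dc_\phi=o\cup\phi$.
\item $dt_m=o\cup m+c_{dm}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{four} to $g=\bar\rho(x)$, $h=\bar\rho(y)$, $X=\phi(x)$ and $Y=x\phi(y)$. For $Z=xy\phi(z)$, the four terms are $c_\phi(y,z)$, $c_\phi(xy,z)$, $c_\phi(x,yz)$ and $c_\phi(x,y)$. This is (1). For $\phi=dm$ and $Z=xym$, they are $t_m(y)$, $t_m(xy)$, $t_m(x)$ and $c_{dm}(x,y)$. This is (2).
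\end{proof}

\begin{definition}
Let $\rho$ be a lift of $\bar\rho$. Then $G$ acts on $\mathcal H$ by Theorem \ref{action}. We denote by
\[
Q_\rho:H^1(G,\g)\to H^2(G,\F_2)
\]
the connecting map of the central extension $\F_2\to\mathcal H\to\g$.
\end{definition}

Lifting $\phi(x)$ to $(\phi(x);0)$, we see that $Q_\rho(\phi)$ is the class of
\begin{equation}\label{Q}
(x,y)\mapsto B(\phi(x),x\phi(y))+\hat q_{\rho(x)}(x\phi(y)),
\end{equation}
that is, of $c_\phi+(u\circ\rho)\cup\phi$. By construction, $Q_\rho$ is compatible with pullback along homomorphisms $G'\to G$ and with conjugation by $\mathcal G(W_2)$. In particular, it depends only on the equivalence class of $\rho$.

\begin{prop}\label{quadratic}
Let $\phi,\psi\in H^1(G,\g)$, and denote by $\cup_\beta$ the cup product for the pairing $\beta$ of Remark \ref{rem-B}.
\begin{enumerate}
\item $Q_{\psi*\rho}(\phi)=Q_\rho(\phi)+\psi\cup\phi$.
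\item $Q_\rho(\phi+\psi)=Q_\rho(\phi)+Q_\rho(\psi)+\phi\cup_\beta\psi$.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $\rho$ by $\psi*\rho$ adds $\psi$ to $u\circ\rho$, which gives (1). For (2), put $X=\phi(x)$, $Y=x\phi(y)$, $X'=\psi(x)$ and $Y'=x\psi(y)$. Then
\[
(c_{\phi+\psi}+c_\phi+c_\psi)(x,y)=B(X,Y')+B(X',Y)+(B+B_x)(Y',Y).
\]
The coboundary of $x\mapsto B(\psi(x),\phi(x))$ is $B(X',Y)+B(Y',X)+(B+B_x)(Y',Y)$. The sum of the two expressions is $\beta(X,Y')$.
\end{proof}

\section{Lifts over local fields}

In this section, $F$ is a local field of characteristic not $2$, possibly archimedean. We identify $\F_2$ with $\mu_2$ and denote by $\inv:H^2(F,\F_2)\hookrightarrow\F_2$ the invariant map. For a finite $\F_2[G_F]$-module $M$, we write $M^\vee$ for its $\F_2$-linear dual.

We use Tate's local duality in the following form \cite[I.2.3, I.2.13]{Mil06}.
\begin{itemize}
\item The pairing $\langle\psi,\phi\rangle:=\inv(\psi\cup\phi)$ between $H^1(F,M)$ and $H^1(F,M^\vee)$ is perfect.
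\item A class in $H^2(F,M)$ whose cup product with $H^0(F,M^\vee)$ vanishes is zero.
\end{itemize}
If $F$ is non-archimedean of odd residue characteristic, with inertia group $I$, then the subgroups $H^1_{\mathrm{ur}}(F,M):=H^1(G_F/I,M^I)$ and $H^1_{\mathrm{ur}}(F,M^\vee)$ are exact annihilators. Indeed, they are orthogonal because $H^2(G_F/I,\F_2)=0$, and their orders are complementary by the Euler characteristic formula \cite[I.2.8]{Mil06}.

\begin{definition}
For a lift $\lambda$ of $\bar\rho:G_F\to\mathcal G(k)$, we put $\q_\lambda:=\inv\circ\, Q_\lambda:H^1(F,\g)\to\F_2$.
\end{definition}

\begin{theorem}\label{local}
Every $\bar\rho:G_F\to\mathcal G(k)$ has a lift to $\mathcal G(W_2)$. The map $\lambda\mapsto\q_\lambda$ is a bijection from the set of equivalence classes of lifts to the set of functions $H^1(F,\g)\to\F_2$ with polarization $\inv(\phi\cup_\beta\psi)$.
\end{theorem}
\begin{proof}
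For $m\in H^0(F,\g)$, Lemma \ref{cochains}(2) gives $o\cup m=dt_m$. Hence the class of $o$ is zero. The functions in the statement form a torsor under $\Hom(H^1(F,\g),\F_2)$, which is $H^1(F,\g)$ by duality. By Proposition \ref{quadratic}, our map is a map of torsors.
\end{proof}

In the rest of this section, $\bar\rho$ takes values in $\GL_n(k)$. We give two pairs $(\lambda,\mathcal L)$, consisting of a lift and a subgroup of $H^1(F,\g)$, such that $\q_\lambda$ vanishes on the annihilator $\mathcal L^\perp$.

\begin{prop}\label{flags}
Let $V_\bullet$ be a $G_F$-stable flag in $V$. There are a lift $\lambda$ and a subgroup $\mathcal L\subseteq H^1(F,\g)$ such that $\q_\lambda(\mathcal L^\perp)=0$ and every lift in $\mathcal L*\lambda$ preserves a flag of direct summands lifting $V_\bullet$.
\end{prop}
\begin{proof}
After a conjugation, the stabilizer of $V_\bullet$ is a group $P$ as in Lemma \ref{parabolic}. The cocycle $o$ then has values in $\mathfrak p$, and its class in $H^2(F,\mathfrak p)$ is the obstruction to lifting $\bar\rho$ to $P(W_2)$. The dual of $\mathfrak p$ is $\g/\mathfrak u$. An invariant of $\g/\mathfrak u$ is represented by an element $m\in\g$ such that $dm$ has values in $\mathfrak u$. For such $m$ we have $c_{dm}=0$ by Lemma \ref{parabolic}, and so $o\cup m=dt_m$. Therefore a lift $\lambda:G_F\to P(W_2)$ exists.

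Let $\mathcal L$ be the image of $H^1(F,\mathfrak p)$. Every lift in $\mathcal L*\lambda$ is equivalent to one with values in $P(W_2)$. By duality, $\mathcal L^\perp$ is the kernel of $H^1(F,\g)\to H^1(F,\g/\mathfrak u)$. Its elements are represented by $\mathfrak u$-valued cocycles, for which \eqref{Q} is zero by Lemma \ref{parabolic}.
\end{proof}

Now let $F$ be non-archimedean with residue field of odd order $f$. Let $I'\subseteq I$ be the kernel of the projection $I\to\Z_2(1)$. It is a normal subgroup of $G_F$, and its finite quotients have odd order. We have $G_F/I'=\Z_2\rtimes\widehat{\Z}$, with topological generators $\tau$ and $\sigma$ of the two factors satisfying $\sigma\tau\sigma^{-1}=\tau^f$.

\begin{definition}\label{def-cond}
Let $\lambda$ be a lift of $\bar\rho$, with underlying module $M=W_2^n$. We say that $\lambda$ \emph{preserves the conductor} if, in some basis of the free module $M^{I'}$, the element $\tau$ acts by a direct sum of Jordan blocks with eigenvalue $1$.
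\end{definition}

\begin{remark}\label{rem-cond}
Suppose that $\lambda$ preserves the conductor. Then $M^I$ is a free direct summand of $M$ lifting $V^I$. The same holds for the invariants under each wild ramification group, since these groups lie in $I'$. Thus the usual formula for the Artin conductor, with ranks in place of dimensions, makes sense for $\lambda$ and gives the conductor of $\bar\rho$. If $\bar\rho$ is unramified, so is $\lambda$.
\end{remark}

\begin{prop}\label{conductor}
There are a lift $\lambda$ and a subgroup $\mathcal L\subseteq H^1(F,\g)$ such that $\q_\lambda(\mathcal L^\perp)=0$ and every lift in $\mathcal L*\lambda$ preserves the conductor.
\end{prop}
\begin{proof}
There is a $G_F$-stable decomposition $V=U\oplus V'$ with $U=V^{I'}$. After a conjugation, $U$ and $V'$ are consecutive coordinate subspaces and $\tau$ acts on $U$ by an upper triangular unipotent Jordan matrix $J$. Put $\tilde J:=[J]$.

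The $W_2[t]$-module defined by $t=\tilde J-1$ is a direct sum of modules $W_2[t]/(t^a)$. This has two consequences. First, $\tilde J^f$ is conjugate to $\tilde J$, because $t\mapsto(1+t)^f-1$ is an automorphism of each ring $W_2[t]/(t^a)$. Second, the centralizer of $\tilde J$ surjects onto that of $J$. Hence the action of $\sigma$ on $U$ lifts to a matrix conjugating $\tilde J$ to $\tilde J^f$. Since $\tilde J$ has $2$-power order, we obtain a lift of $U$. Let $\lambda$ be its direct sum with a lift of $V'$, which exists by Theorem \ref{local}.

The modules $\Hom(U,V')$ and $\Hom(V',U)$ have no $I'$-invariants, and hence no cohomology. Therefore $H^1(F,\g)$ is the orthogonal sum of $H^1(F,\End U)$ and $H^1(F,\End V')$. Put
\[
\mathcal L:=H^1_{\mathrm{ur}}(F,\End U)\oplus H^1(F,\End V').
\]
Up to equivalence, twisting by $\mathcal L$ does not change the action of $I$ on the lift of $U$. So every lift in $\mathcal L*\lambda$ preserves the conductor.

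We have $\mathcal L^\perp=H^1(G_F/I,\mathfrak c)$, where $\mathfrak c\subseteq\End U$ is the centralizer of $J$. The diagonal blocks of an element of $\mathfrak c$ are polynomials in the Jordan blocks of $J$, so they are upper triangular. By Lemma \ref{jordan}, $\hat q_{\lambda(x)}$ vanishes on $\mathfrak c$ for every $x\in I$. In other words, $I$ acts trivially on the preimage of $\mathfrak c$ in $\mathcal H$. It follows that $Q_\lambda(\phi)$ is inflated from $H^2(G_F/I,\F_2)=0$ for every $\phi\in\mathcal L^\perp$.
\end{proof}

\section{The reciprocity law and an application to lifts with prescribed ramification}

In this section, $K$ is a global field of characteristic not $2$. We denote by $S$ a non-empty finite set of places containing those above $2$ and $\infty$, and by $G_{K,S}$ the Galois group of the maximal extension unramified outside $S$. A subscript $v$ denotes pullback to $G_{K_v}$.

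We use the following parts of the Poitou--Tate theorem (\cite[Theorem I.4.10]{Mil06} and the description of the pairing which follows it). Let $M$ be a finite $\F_2[G_{K,S}]$-module.
\begin{itemize}
\item[(PT1)] The images of $H^1(G_{K,S},M)$ and $H^1(G_{K,S},M^\vee)$ are exact annihilators under the perfect pairing $\sum_{v\in S}\langle\ ,\ \rangle$ between $\bigoplus_{v\in S}H^1(K_v,M)$ and $\bigoplus_{v\in S}H^1(K_v,M^\vee)$.
\item[(PT2)] There is a perfect pairing between the classes in $H^2(G_{K,S},M)$ which are trivial at all $v\in S$ and the classes in $H^1(G_{K,S},M^\vee)$ with the same property. If $\alpha$ and $\phi$ are cocycles representing such classes, $\phi_v=dm_v$, and $\alpha\cup\phi=d\varepsilon$ for an $\F_2$-valued cochain $\varepsilon$, then the value of the pairing is
\[
\sum_{v\in S}\inv(\alpha_v\cup m_v+\varepsilon_v).
\]
\end{itemize}
The order of the two factors in (PT2) is immaterial: reversing the arguments of homogeneous cochains exchanges the two orders and induces the identity on mod $2$ cohomology.

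\begin{theorem}\label{reciprocity}
Let $\bar\rho:G_{K,S}\to\mathcal G(k)$ be a homomorphism.
\begin{enumerate}
\item There is a lift $G_{K,S}\to\mathcal G(W_2)$ of $\bar\rho$.
\item For each $v\in S$, let $\lambda_v$ be a lift of $\bar\rho_v$ and let $\mathcal L_v\subseteq H^1(K_v,\g)$ be a subgroup. The following conditions are equivalent.
\begin{enumerate}
\item There is a lift $\rho:G_{K,S}\to\mathcal G(W_2)$ such that the class of $\rho_v$ lies in $\mathcal L_v*\lambda_v$ for all $v\in S$.
\item We have $\sum_{v\in S}\q_{\lambda_v}(\phi_v)=0$ for every $\phi\in H^1(G_{K,S},\g)$ such that $\phi_v\in\mathcal L_v^\perp$ for all $v\in S$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(1). By Theorem \ref{local}, the class of $o$ is trivial at every $v\in S$. Let $\phi$ be a $1$-cocycle on $G_{K,S}$ with $\phi_v=dm_v$ for all $v\in S$. By Lemma \ref{cochains}(1), we may take $\varepsilon=c_\phi$ in (PT2). By Lemma \ref{cochains}(2), each local term
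\[
o_v\cup m_v+(c_\phi)_v=dt_{m_v}
\]
is a coboundary. So $o$ pairs to zero with every such $\phi$, and its class in $H^2(G_{K,S},\g)$ vanishes.

(2). Fix a global lift $\rho_0$, and choose $\psi_v\in H^1(K_v,\g)$ such that $\lambda_v$ is equivalent to $\psi_v*\rho_{0,v}$. Let $\Lambda$ be the image of $H^1(G_{K,S},\g)$ in $\bigoplus_{v\in S}H^1(K_v,\g)$, and put $\mathcal L:=\bigoplus_v\mathcal L_v$. Condition (a) says that $(\psi_v)_v\in\Lambda+\mathcal L$. By (PT1), this holds if and only if $(\psi_v)_v$ is orthogonal to $\Lambda\cap\mathcal L^\perp$.

For $\phi\in H^1(G_{K,S},\g)$, the class $Q_{\rho_0}(\phi)$ defines an element of the Brauer group of $K$ which is trivial outside $S$. Its invariants have sum zero, that is, $\sum_{v\in S}\q_{\rho_{0,v}}(\phi_v)=0$. Proposition \ref{quadratic}(1) now gives
\[
\sum_{v\in S}\q_{\lambda_v}(\phi_v)=\sum_{v\in S}\langle\psi_v,\phi_v\rangle .
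\]
Hence the orthogonality above is condition (b).
\end{proof}

The version stated in the introduction is the case $\mathcal L_v=0$.

\begin{theorem}\label{main}
Let $\bar\rho:G_K\to\GL_n(k)$ be a representation, and fix a $G_{K_v}$-stable flag in $V$ for each $v\mid 2$. Then $\bar\rho$ has a lift $\rho:G_K\to\GL_n(W_2)$ which preserves the conductor at every finite place $v\nmid2$ and preserves a lift of the given flag at every $v\mid 2$.
\end{theorem}
\begin{proof}
Choose $S$ such that $\bar\rho$ factors through $G_{K,S}$. For a finite place $v\in S$, take the pair $(\lambda_v,\mathcal L_v)$ of Proposition \ref{flags} if $v\mid2$, and that of Proposition \ref{conductor} otherwise. For an archimedean place $v$, take any lift $\lambda_v$ and put $\mathcal L_v:=H^1(K_v,\g)$. In all cases $\q_{\lambda_v}$ vanishes on $\mathcal L_v^\perp$. Thus Theorem \ref{reciprocity}(2) provides a lift with the required properties at $S$. It has values in $\GL_n(W_2)$ since $\bar\rho$ has values in $\GL_n(k)$, and it is unramified outside $S$.
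\end{proof}

\begin{coro}\label{unitary}
Every $\bar\rho:G_K\to\mathcal G(k)$ has a lift to $\mathcal G(W_2)$ which is unramified at each finite place $v\nmid2$ where $\bar\rho$ is unramified.
\end{coro}
\begin{proof}
This is Theorem \ref{reciprocity}(1), unless $K$ is a function field and $\bar\rho$ is everywhere unramified. In that case, take $S=\{v\}$ for any place $v$, an unramified lift $\lambda_v$, and $\mathcal L_v=H^1_{\mathrm{ur}}(K_v,\g)$. The inertia group acts trivially on $\mathcal H$, so $\q_{\lambda_v}$ vanishes on $\mathcal L_v^\perp=\mathcal L_v$. We conclude by Theorem \ref{reciprocity}(2).
\end{proof}

\begin{coro}
Let $(R,\mathfrak m)$ be the universal framed deformation ring of a representation $G_{K,S}\to\GL_n(k)$. Then $2\notin\mathfrak m^2$. In particular, $R$ is neither a $k$-algebra nor a local algebra over the ring of integers of a ramified extension of $\mathbb Q_2$.
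\end{coro}
\begin{proof}
A lift gives a local homomorphism $R\to W_2$. It kills $\mathfrak m^2$ and does not kill $2$.
\end{proof}

The reciprocity law also determines which local lifts can be interpolated when arbitrary ramification is allowed.

\begin{coro}
Let $\bar\rho:G_K\to\mathcal G(k)$ be a homomorphism, and let $\lambda_v$ be lifts of $\bar\rho_v$ for $v$ in a finite set $T$. There is a lift of $\bar\rho$ inducing the class of each $\lambda_v$ if and only if $\sum_{v\in T}\q_{\lambda_v}(\phi_v)=0$ for every $\phi\in H^1(K,\g)$ which is trivial at all places outside $T$.
\end{coro}
\begin{proof}
Consider the sets $S\supseteq T$ such that $\bar\rho$ factors through $G_{K,S}$. Let $A_S\subseteq H^1(G_{K,S},\g)$ be the group of classes trivial at $S\setminus T$. Apply Theorem \ref{reciprocity}(2) with $\mathcal L_v=0$ for $v\in T$, and with $\mathcal L_v=H^1(K_v,\g)$ and any $\lambda_v$ for $v\in S\setminus T$. It shows that a lift as required exists on $G_{K,S}$ if and only if the sum vanishes on $A_S$. The groups $A_S$ are finite and decrease as $S$ grows. So for large $S$ they coincide with the group of classes trivial outside $T$. Since every lift factors through $G_{K,S}$ for large $S$, the assertion follows.
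\end{proof}

\section{A conjecture on Witt vectors of greater length}

In this section, we show that lifts to $W(k)$ may require new ramification, even in dimension two.

\begin{prop}\label{sharp}
Let $C$ be the elliptic curve $y^2=x^3-x$ over $\F_3$, and assume that $\#k\ge8$. There is a representation $\pi_1(C)\to\GL_2(k)$ which has no lift $\pi_1(C)\to\GL_2(W(k))$. It has no lift to $\GL_2(W_m(k))$ for large $m$.
\end{prop}
\begin{proof}
Let $T$ be the $2$-adic Tate module of $C$. Frobenius acts on $T$ with the distinct eigenvalues $\pm\sqrt{-3}$. Hence at most two of the $\#k+1$ lines in $\Hom(T,k)$ are reductions of Frobenius-stable rank one direct summands of $\Hom(T,W(k))$. Exactly three lines consist of homomorphisms with cyclic image. Choose $\ell\in\Hom(T,k)$ on none of these lines. Since $C[2]$ is rational, $\ell$ extends to $\pi_1(C)$, and we put $\bar\rho:=\left(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\right)$.

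Suppose that $\rho$ is a lift to $W(k)$. Its image is a pro-$2$ group, so its restriction to the geometric fundamental group factors through $T$. Let $\chi_1,\chi_2:T\to\overline{\mathbb Q}_2^\times$ be the constituents of this restriction. They are fixed by the square of Frobenius, which is $-3$. Thus their orders divide $4$.

Assume that $\chi_1\ne\chi_2$, so that $\rho|_T$ is diagonalizable. If one of the characters has order $4$, the other is its inverse, because the traces lie in $W(k)$ and $\sqrt{-1}\notin W(k)$. Otherwise both have values in $\{\pm1\}$. In either case $\rho(T)$ is cyclic modulo $\pm1$. Then $\bar\rho(T)$ is cyclic, contrary to the choice of $\ell$.

Assume that $\chi_1=\chi_2$. This character has values in $\{\pm1\}$ and is fixed by Frobenius. We can write $\chi_1\rho|_T=1+\tilde\ell A$, where $\tilde\ell\in\Hom(T,W(k))$ and $A$ is a nilpotent matrix over $W(k)$ with non-zero reduction. The reduction of $\tilde\ell$ spans the same line as $\ell$. Conjugation by Frobenius preserves $W(k)A$, so $\tilde\ell$ is an eigenvector of Frobenius. This again contradicts the choice of $\ell$.

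Since $\pi_1(C)$ is topologically finitely generated, the set of lifts to each $W_m(k)$ is finite. The inverse limit of these sets is empty, so they are empty for large $m$.
\end{proof}

The obstruction in Proposition \ref{sharp} depends on forbidding ramification. We expect it to disappear once auxiliary primes are allowed.

\begin{conj}
For a global field $K$, every representation $G_K\to\GL_n(k)$ lifts to $\GL_n(W(k))$.
\end{conj}

\begin{remark}
We have not proved this conjecture, nor its analogue for $W_3(k)$. The action on $\mathcal H$ only involves the first two Witt coordinates, and our argument gives no information modulo $8$.
\end{remark}

\end{document}
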